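\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{An explicit exceptional set for sums of two Chen primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all but $O(N^{17/18})$ integers $m\leq N$ with $m\equiv 4\pmod 6$ can be written as $p_1+p_2$, where $p_1,p_2$ are primes and each $p_i+2$ has at most two prime factors. Grimmelt and Ter\"av\"ainen had obtained $O(N^{1-\delta})$ with a very small unspecified $\delta>0$.

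The proof uses the recent zero-free half-plane for Dirichlet $L$-functions. Its main new ingredient is a mean square estimate on minor arcs adapted to the exceptional set. This allows a sieve of level almost $N^{17/36}$, the square root of the number of exceptions. We also construct a version of Chen's sieve that works at this level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chen~\cite{chen} proved that $p+2$ has at most two prime factors for infinitely many primes $p$, which are now called \emph{Chen primes}. Let $E(N)$ be the number of integers $m\leq N$, $m\equiv 4\pmod 6$, that are not sums of two Chen primes. Grimmelt and Ter\"av\"ainen~\cite{GT} showed that $E(N)\ll N^{1-\delta}$ for some $\delta>0$. They noted that only the size of $\delta$ can be improved without major progress on twin primes or on the binary Goldbach problem. Their proof gives $\delta=(\delta_1/10)^4$, where $\delta_1$ is itself a small unspecified constant.

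We show that $\delta=1/18$ is admissible. Let $\varrho_m(p)$ be the number of roots of $n(n+2)(m-n)(m-n+2)$ modulo $p$, and put
\[
\mathfrak S(m)=\prod_p\Bigl(1-\frac{\varrho_m(p)}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-4},
\]
so that $\mathfrak S(m)\gg1$ for $m\equiv4\pmod 6$.

\begin{theorem}\label{MT}
There is an absolute constant $c_0>0$ such that, with $O(N^{17/18})$ exceptions, every integer $m\leq N$ with $m\equiv 4\pmod 6$ has at least $c_0\mathfrak S(m)m(\log m)^{-4}$ representations as a sum of two Chen primes. In particular,
\[
E(N)\ll N^{17/18}.
\]
\end{theorem}

Besides standard tools, the proof relies on the following theorem from the preprint~\cite{OAI}. It is used only in Section~\ref{sec:major}.

\begin{theorem}[OpenAI]\label{thm:QRH}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{theorem}

\subsection{Previous works}

For sums of two unrestricted primes, a power saving in the exceptional set is due to Montgomery and Vaughan~\cite{MV}, and Pintz~\cite{pintz} reached the exponent $0.72$. With Theorem~\ref{thm:QRH}, the work of Pintz and Alth\"ofer~\cite{PA} gives the exponent $7/12+o(1)$, and that of Li and Liu~\cite{LL} gives $1/2+o(1)$.

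If $p_1+2$ and $p_2+2$ may have $k_1$ and $k_2$ prime factors, the bound $O_A(N(\log N)^{-A})$ was obtained by Tolev~\cite{tolev} for $(k_1,k_2)=(5,7)$ and by Matom\"aki~\cite{mato} for $(2,7)$. Matom\"aki and Shao~\cite{MS} settled the ternary problem for Chen primes. For two Chen primes we know of no bound beyond that of~\cite{GT}, and of no numerical value of $\delta$, even a conditional one.

\subsection{Background and strategy}

We keep the outer frame of~\cite{GT}: a sieve minorant for the Chen primes is approximated by a non-negative Cram\'er model, and the approximation is applied to each summand in turn. Suppose that there are $N/K$ exceptions and that the sieve has level $D$. A pointwise minor arc bound has to save a factor $K$ in both the diagonal and the off-diagonal terms of a type II sum, which requires $D^2K^2<N$. We work instead under essentially the condition
\begin{equation}\label{eq:barrier}
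D^2K<N.
\end{equation}

\subsubsection{Arcs adapted to the exceptional set}
We average over a set $\cE$ of exceptions, so that only a mean square weighted by the Fourier transform of $\cE$ has to be bounded. A density increment, of the kind familiar from Roth's theorem, places $\cE$ in one short progression inside which it does not concentrate further. The major arcs are the frequencies attached to this progression. They have measure about $K/N$, and the large sieve and Theorem~\ref{thm:QRH} handle them.

On the minor arcs we apply Cauchy--Schwarz with part of the modulus outside, as Mikawa~\cite{mikawa} and Matom\"aki~\cite{mato} do. The resulting kernel is then controlled by the non-concentration of $\cE$. When one variable is shorter than $K$, we use instead that the sieve may be replaced by its Fourier components of small denominator. This is an additive analogue of a truncation used by Drappeau~\cite{drappeau}.

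\subsubsection{Sieves}
We need Chen's theorem at level $N^{17/36}$, and one term is available only at level $N^{11/24}$. We start from the weights of Wu~\cite[Lemma 2.2]{wu} and subtract a term counting triples of small primes, which removes most of the cost of his four-fold switching terms. In one place we replace the primes by a slightly larger sequence, in the manner of Harman~\cite{harman}.

\subsubsection{Limitations}
Theorem~\ref{MT} falls short of the expected bound $E(N)=O(1)$, and of the exponent $1/2+o(1)$ known for unrestricted primes. If $\cE$ is an interval, our approach amounts to sifting shifted primes in almost all intervals of length $N/K$. There \eqref{eq:barrier} is the range supplied by the generalised Riemann hypothesis. As the known forms of Chen's sieve need a level of about $N^{0.47}$, we do not expect exponents much below $0.94$ from methods that respect~\eqref{eq:barrier}.

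\section{Notation and structure}

\subsection{Notation}

We write $\PP$ for the set of primes, $e(x)=e^{2\pi ix}$, and $\widehat f(\xi)=\sum_nf(n)e(n\xi)$. Additive and multiplicative convolution are $*$ and $\star$, Ramanujan's sum is $c_q(n)$, and $a\sim A$ means $A/2<a\leq A$. An integer is $y$-rough if all its prime factors are at least $y$. With $\|x\|$ the distance to the nearest integer, put
\[
\kappa_Y(x)=\min\bigl(1,(Y\|x\|)^{-1}\bigr).
\]
Coefficients called $\alpha,\beta,\gamma$ are always $\ll N^{o(1)}$. In bilinear sums we separate variables in the usual way, by Mellin inversion for smooth weights and by Perron's formula for inequalities. This costs a factor $(\log N)^{O(1)}$ and a pointwise error $O(N^{-10})$.

\subsection{Choices of parameters}

Let $\eps>0$ be a small absolute constant, let $\eta>0$ be small in terms of $\eps$, and let $N$ be large. The letter $c$ denotes a positive constant that may depend on $\eps,\eta$ and may change between occurrences. The constants in $O(\eps)$ and $O(\eta)$ are absolute. Put
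\[
K=N^{1/18+\eps},\qquad U=N^{1/72-\eps},\qquad z=\exp\bigl((\log N)^{1/2}\bigr),\qquad Z=\exp\bigl((\log N)^{1/3}\bigr).
\]
Let $\Phi(x)=\Phi_0(x/N)$, where $0\leq\Phi_0\leq1$ is a fixed smooth function, supported in $[1/8,3]$ and equal to $1$ on $[1/4,2]$.

\subsection{Sieve definitions}

Let $V_z=\prod_{p<z}(1-1/p)$, and let $r_z$ be $V_z^{-1}$ times the indicator of the $z$-rough integers. The fundamental lemma~\cite[Lemma 6.8]{cribro} provides a \emph{pre-sieve}
\[
\Omega(n)=V_z^{-1}\sum_{u\mid n}\varpi_u\geq r_z(n),
\]
where $|\varpi_u|\leq1$ and $\varpi$ is supported on divisors $u\leq N^\eta$ of $\prod_{p<z}p$. As $V_z(\Omega-r_z)$ is a non-negative integer, the same lemma shows that $\Omega=r_z$ outside a set of density $O(z^{-c})$. This holds both in $[1,4N]$ and in a full period.

Call $d$ \emph{$D$-factorable} if for each $R\in[1,D]$ we can write $d=rs$ with $r\leq R$ and $s\leq D/R$. If $d$ is $D$-factorable and $p\leq D$, then $pd$ is $pD$-factorable: put $p$ into $r$ if $R\geq p$, and into $s$ otherwise.

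\begin{definition}[Main-sieves]
A \emph{main-sieve} is a function $w(n)=\sum_{d\mid n}\lambda_d$, where $\lambda_d\ll1$ is supported on square-free $z$-rough integers. We put $\cV(w)=\sum_d\lambda_d/d$. It has type A, B or C if each $d$ in the support is of the form $kd'$ with $d'$ being $(D/k)$-factorable, where
\[
\text{(A) } D=U^{34},\ k\leq U^{18};\qquad
\text{(B) } D=U^{33},\ k\leq U^{22.5};\qquad
\text{(C) } D=U^{34},\ k=1.
\]
\end{definition}

\begin{definition}[Box functions]
Let $j\geq3$, and let $I_1,\dots,I_j\subset[1/15,2]$ be intervals independent of $N$. Let $\ba(n)$ count the tuples of primes with $n=p_1\cdots p_j$ and $\log p_i/\log N\in I_i$. Its \emph{density} is
\[
\fd_\ba(x)=\frac1{\log N}\int_{\substack{u_1+\dots+u_j=\log x/\log N\\ u_i\in I_i}}\frac{\d u_1\cdots\d u_{j-1}}{u_1\cdots u_j}.
\]
A \emph{box function} is a fixed finite linear combination of such functions. We put $\fd_{\1_\PP}(x)=1/\log x$ and extend $\fd$ linearly.
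\end{definition}

For $x\asymp N$ all these densities are bounded and have Lipschitz constant $O(1/N)$.

\subsection{Approximations}

Our notion of approximation depends on a set $\cE$ supplied by the next lemma. We write $\Delta=m-m'$, where $m,m'$ are independent uniformly random elements of $\cE$.

\begin{lemma}[A regular subset]\label{lem:regular}
Let $\cE_0\subset[N,2N]$ be a set of at least $N^{17/18}$ integers. There are a set $\cE\subset\cE_0$ with $|\cE|\geq N/K$ and positive integers $q_0,T_0$ with $q_0T_0\leq2K$ such that $q_0\mid\Delta$ always, and
\begin{equation}\label{eq:regular}
\Prob(q_0y\mid\Delta)\leq y^{-\eps},\qquad \Prob\bigl(|\Delta|\leq N/(T_0y)\bigr)\leq2y^{-\eps}
\end{equation}
for all integers $1\leq y\leq N^{1/2}$.
\end{lemma}

\begin{proof}
For positive integers $q,T$ with $qT\leq N$, consider the intersections $\mathcal C$ of a residue class modulo $q$ with a closed interval of length $N/T$. Choose $q_0,T_0,\mathcal C$ to maximise $|\cE_0\cap\mathcal C|(qT)^\eps$, and put $\cE=\cE_0\cap\mathcal C$. Comparison with $q=T=1$ gives $|\cE|\geq N/K$, and $|\cE|\leq2N/(q_0T_0)$ gives $q_0T_0\leq2K$. Comparison with $(q_0y,T_0)$ and $(q_0,T_0y)$ gives~\eqref{eq:regular}.
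\end{proof}

Fix such $\cE,q_0,T_0$, and put
\[
\nu(\xi)=\frac1{|\cE|}\Bigl|\sum_{m\in\cE}e(m\xi)\Bigr|,\qquad\text{so that}\qquad \nu\leq1,\quad\int_0^1\nu^2\leq\frac KN.
\]

\begin{definition}
We write $f\approx g$ if $\int_0^1|\widehat f-\widehat g|^2\nu^2\ll_A N(\log N)^{-A}$ for every $A>0$.
\end{definition}

This relation is invariant under translation. Suppose that $f$ is supported on $O(Nz^{-c})$ integers $n\asymp N$, and that $f(n)\ll(\tau(n)\tau(n\pm2)\log N)^{O(1)}$. Then $f\approx0$, by Parseval's identity and Cauchy--Schwarz. We call such functions \emph{sparse}.

\subsection{Structure}

Section~\ref{sec:chen} constructs the minorant, and Section~\ref{sec:arcs} defines the arcs. The passage from the minorant to the Cram\'er model is Proposition~\ref{prop:removal}. Its minor arc part is proved in Section~\ref{sec:minor} and its major arc part in Section~\ref{sec:major}. Theorem~\ref{MT} is deduced in Section~\ref{sec:final}.

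\section{Chen's sieve at level $17/36$}\label{sec:chen}

\subsection{Setup of the sieves}

For a symmetric function $Y$ of finite tuples of real numbers $t_i\geq5$, put
\[
J_j(Y;\Theta)=\frac1{j!}\int_{\substack{t_1+\dots+t_j=\Theta\\t_i\geq5}}Y(t)\frac{\d t_1\cdots\d t_{j-1}}{t_1\cdots t_j},\qquad J_1(Y;\Theta)=\frac{Y(\Theta)}\Theta.
\]
For $\zeta\geq5$, let $\1_\zeta$ be the indicator of $\min t_i\geq\zeta$. The functions $\omega_j(s)=\zeta J_j(\1_\zeta;s\zeta)$ satisfy $(s\omega_j(s))'=\omega_{j-1}(s-1)$. Hence their sum is Buchstab's function $\omega(s)$. Their sums over odd and over even $j$, multiplied by $2e^\gamma$, are the upper and lower functions of the linear sieve.

By Mertens' theorem, the linear sieve~\cite[Theorem 11.12 and Section 12.7]{cribro} thus takes the following form. Let $5\leq\zeta\leq\Theta\leq34$, with $\Theta\geq2\zeta$ for the lower bound. There are weights $|\lambda_d^\pm|\leq1$, supported on square-free $U^\Theta$-factorable products of primes in $[z,U^\zeta)$, such that
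\[
V_zr_z(n)\sum_{d\mid n}\lambda_d^-\leq\1_{n\text{ is }U^\zeta\text{-rough}}\leq V_zr_z(n)\sum_{d\mid n}\lambda_d^+
\]
and, uniformly,
\begin{equation}\label{eq:linear}
\begin{split}
V_z\sum_d\frac{\lambda_d^+}d&\leq\frac2{\log U}\Bigl(\sum_{j\text{ odd}}J_j(\1_\zeta;\Theta)+o(1)\Bigr),\\
V_z\sum_d\frac{\lambda_d^-}d&\geq\frac2{\log U}\Bigl(\sum_{j\text{ even}}J_j(\1_\zeta;\Theta)+o(1)\Bigr).
\end{split}
\end{equation}

Let $k_1,k_2,k_3$ count the entries of a tuple in $[5,8.5)$, $[8.5,18)$ and $[18,22.5)$. Let $k_{12}$ count the pairs of entries with sum at most $24$ that have one member in each of the first two intervals. Our weights are
\[
W_0=3+\1_{k_1=0}-2(k_1+k_2)+\binom{k_1}2+k_{12}-\binom{k_1}3,\qquad W=W_0-k_3.
\]
We evaluate these at a $U^5$-rough integer through the tuple of the numbers $\log p/\log U$, where $p$ runs over its distinct prime factors. We have
\begin{equation}\label{eq:W}
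W\leq\begin{cases}4-2k_2-k_3&\text{if }k_1=0,\\1-k_2-k_3&\text{if }k_1=1,\\0&\text{if }k_1=2,\\\binom l2&\text{if }k_1\geq3.\end{cases}
\end{equation}
Here $l$ counts the entries in $[8.5,24-t_*]$, where $t_*$ is the third smallest entry. The first three cases follow from $k_{12}\leq k_1k_2$. In the last, put $a=k_1-2$. Then $k_{12}\leq2k_2+al$ and $\binom{a+2}3\geq a^2$, so that
\[
W\leq\binom a2-a^2+al=\binom l2-\frac{(l-a)(l-a-1)}2\leq\binom l2.
\]

\begin{lemma}[Numerical bounds]\label{lem:num}
Let $W^+=\max(W,0)$ and
\[
S_1=34\sum_{j\text{ even}}J_j(W_0;34),\qquad S_2=\int_{18}^{22.5}\frac{34\d t}{t(33-t)},\qquad S_3=72\sum_{j\geq3}J_j(W^+;72).
\]
Then $S_1-1.001S_2-S_3>0.003$.
\end{lemma}

\begin{proof}
At the pair $(t,34-t)$, the weight $W_0$ equals $1$, $2$, $0$ for $t$ in $[5,8.5)$, $[8.5,16)$, $(16,17]$ respectively. Thus
\[
34J_2(W_0;34)=\log\tfrac{29}{15}+2\log\tfrac83>2.6209.
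\]
For $j=4$ we have $k_{12}=k_1k_2$. Up to a null set, $W_0$ then vanishes unless $(k_1,k_2)=(1,3)$, where it is $-2$, or $(k_1,k_2)=(3,0)$, where it is $-1$. For $j=6$ we have $k_1\geq5$ and $W_0\geq-14$. These regions are unions of simplices, and the minimum of $t_1\cdots t_j$ on a simplex is at a vertex. The three losses are therefore at most
\begin{align*}
2\cdot34\cdot\frac4{4!}\cdot\frac{3.5^3}{3!}\cdot\frac1{5\cdot8.5^2\cdot12}&<0.01869,\\
34\cdot\frac4{4!}\cdot\frac1{3!}\cdot\frac1{5^3\cdot19}&<0.00040,\\
14\cdot34\cdot\frac1{6!}\cdot\frac{4^5}{5!}\cdot\frac1{5^5\cdot9}&<0.00021.
\end{align*}
Hence $S_1>2.6016$. Next, $S_2=\frac{34}{33}\log\frac{25}{14}<0.5974$, so $1.001S_2<0.5980$.

In $S_3$, consider first $j=3$. Here $k_1+k_2+k_3\leq2$, and~\eqref{eq:W} gives
\[
W^+\leq(2-k_1-k_2-k_3)+\1_{k_1=0}(2-k_2).
\]
The contribution is thus at most $\mathcal S(5,22.5)+\mathcal S(8.5,18)$, where
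\[
\mathcal S(x,y)=\int_x^y\frac{72}{t(72-t)}\log\frac{72-t-y}y\d t+2\int_y^{24}\frac{72}{t(72-t)}\log\frac{72-2t}t\d t.
\]
To five decimals, the two terms are $0.90243$ and $0.01763$ in the first case, and $0.75369$ and $0.29444$ in the second. The total is less than $1.9683$.

If $j\geq4$ and $k_1\leq2$, then by~\eqref{eq:W} we can have $W>0$ only for $j=4$ and $(k_1,k_2,k_3)=(0,1,1)$. There $W=1$, and the contribution is at most
\[
72\cdot\frac{12}{4!}\cdot\frac{0.5^3}{3!}\cdot\frac1{8.5\cdot18\cdot22.5^2}<0.0001.
\]
If $k_1\geq3$, fix the three smallest entries and a pair counted by $\binom l2$. The other entries are at least $t_*$, and their sum is at least $24-t_*>1.8t_*$. As $\omega(s)<0.57$ for $s\geq1.8$, the contribution is at most
\[
\frac{72\cdot0.57}4\int_5^{8.5}\Bigl(\log\frac t5\Bigr)^2\Bigl(\log\frac{24-t}{8.5}\Bigr)^2\frac{\d t}{t^2}<10.26\cdot0.00303<0.0312.
\]
Hence $S_3<1.9996$, and $2.6016-0.5980-1.9996=0.004$.
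\end{proof}

We need one more box function. Consider the polytope in $\mathbb R^4$ given by $\sum u_i=1$ and $u_i+u_{i'}\geq35/72$ for all $i\neq i'$. Let $\mathcal U$ be the union of the cubes of the $\eps$-grid at distance at most $\eps$ from it. Let $\bq$ be $1/4$ times the sum of the box functions of these cubes.

In the coordinates $t_i=72u_i$, the polytope is given by $t_1+t_2,\,t_1+t_3,\,t_2+t_3\in[35,37]$. It has volume $4$, and $16.5\leq t_i\leq19.5$ on it. So for $x\asymp N$,
\begin{equation}\label{eq:q}
0\leq\fd_\bq(x)\log N\leq72\cdot16.5^{-4}+O(\eps)<0.001.
\end{equation}

\subsection{Construction of the minorant}

\begin{proposition}\label{prop:chen}
There are main-sieves $w_1,w_2,w_3$ of types A, B, C, a box function $\bb$ and a sparse function $E_0$ such that, on the support of $\Phi$,
\begin{align*}
4\cdot\1_{\mathrm{Chen}}(n)\geq{}&V_z\1_\PP(n)(r_zw_1)(n+2)-V_z(\1_\PP+\bq)(n)(r_zw_2)(n+2)\\
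&-V_z(r_zw_3)(n)\bb(n+2)+E_0(n)
\end{align*}
and
\begin{equation}\label{eq:positive}
V_z\bigl(\cV(w_1)\fd_{\1_\PP}(n)-\cV(w_2)\fd_{\1_\PP+\bq}(n)-\cV(w_3)\fd_\bb(n)\bigr)\geq\frac1{100(\log N)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be the indicator of the $U^5$-rough integers. Each term of $\rho W_0$ is a sum, over products $U^t$ of zero to three primes dividing $n$, of the indicator that $n$ is $U^5$-rough or $U^{8.5}$-rough. The sign is positive for an even number of primes and negative for an odd number. Insert the lower or the upper linear sieve accordingly, with $\Theta=34-t$. This is allowed, as $\Theta\geq10$ for pairs and $\Theta\geq8.5$ always. We obtain $\rho W_0\geq V_zr_zw_1$.

The sieve $w_1$ has type A. Indeed, for a single prime we let $k$ be that prime. For a pair or a triple, the smallest prime is less than $U^{8.5}\leq U^\Theta$, so it can be absorbed into the factorable part. The product $k$ of the other primes is less than $U^{18}$.

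In the same way, the upper sieve with $\Theta=33-t\in[10.5,15]$ gives $\rho k_3\leq V_zr_zw_2$ with $w_2$ of type B. Only $j=1$ contributes to~\eqref{eq:linear} in this range. The upper sieve with $\zeta=17$ and $\Theta=34$ gives $\1_\PP(n)\leq V_zr_zw_3(n)$ for $n\asymp N$, with $w_3$ of type C.

We sum~\eqref{eq:linear} over the chosen primes by the prime number theorem. In $w_1$, the chosen primes and the variables of~\eqref{eq:linear} together always form a tuple of even length with sum $34$. Therefore
\[
V_z\cV(w_1)\geq\frac{S_1+o(1)}{17\log U},\qquad V_z\cV(w_2)\leq\frac{S_2+o(1)}{17\log U},\qquad V_z\cV(w_3)\leq\frac{1+o(1)}{17\log U}.
\]

For each $j\geq3$, the function $W^+$ is constant on the pieces cut out by finitely many hyperplanes, none of them parallel to $\sum t_i=72$. Majorise $W^+/j!$ by its supremum on each cube of the $\eps$-grid. This gives a box function $\bb\geq0$ of density at most $(S_3+O(\eps))/\log N$. It satisfies $\bb\geq\rho W$ at all square-free $n\asymp N$ with at least three prime factors.

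If $n$ has at most two prime factors, then $\rho W(n)\leq4$. Only $O(N/U^5)$ integers $n\asymp N$ are $U^5$-rough and not square-free. Hence
\[
4\cdot\1_{\mathrm{Chen}}(n)\geq\1_\PP(n)(\rho W_0-\rho k_3-\bb)(n+2)+E_0(n)
\]
with $E_0$ sparse. The first claim follows, since $r_zw_2$, $\bq$ and $\bb$ are non-negative. The second follows from~\eqref{eq:q} and Lemma~\ref{lem:num}, as $0.003\cdot72/17>0.01$.
\end{proof}

\section{Major and minor arcs}\label{sec:arcs}

Define the \emph{height} of $\xi\in\mathbb R/\mathbb Z$ by $H(\xi)=\min_{q\geq1}(q+N\|q\xi\|)$. Let $q(\xi)$ be the least minimiser, and put $T(\xi)=H(\xi)/q(\xi)$. Thus $\xi=a/q(\xi)+\beta$ with $(a,q(\xi))=1$ and $T(\xi)=1+N|\beta|$. Dirichlet's theorem gives $H(\xi)\leq2N^{1/2}$. Since distinct fractions with denominators $q,q'$ are at least $1/(qq')$ apart,
\begin{equation}\label{eq:unique}
q+N\|q\xi\|\leq N^{1/4}\quad\Longrightarrow\quad q(\xi)\mid q\ \text{ and }\ T(\xi)=1+N\|q\xi\|/q.
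\end{equation}
Dirichlet's theorem also gives $q\leq2N/H(\xi)$ with $\|q\xi\|\leq H(\xi)/(2N)$, and necessarily $q\geq H(\xi)/2$. So Vinogradov's estimate~\cite[Lemma 2.2]{vaughan} gives, for $1\leq X\ll N$,
\begin{equation}\label{eq:vino}
\sum_{x\leq X}\min\Bigl(\frac Nx,\frac1{\|x\xi\|}\Bigr)\ll\Bigl(\frac N{H(\xi)}+X\Bigr)\log N.
\end{equation}

\begin{definition}
The \emph{major arcs} are
\[
\mathfrak M=\bigl\{\xi:\ q(\xi)/(q(\xi),q_0)\leq N^\eps,\ T(\xi)\leq N^\eps T_0\bigr\},
\]
and $\mathfrak m$ is their complement. We call $f$ \emph{small} if $\int_{\mathfrak m}|\widehat f|^2\nu^2\ll N^{1-c}$.
\end{definition}

Note that $H(\xi)>N^\eps$ on $\mathfrak m$.

\begin{lemma}[Mass near rationals]
For all $\xi$ and all $q,T\geq1$,
\begin{equation}\label{eq:mass}
\int_{\substack{q(\theta)=q\\T\leq T(\theta)<2T}}\nu(\xi+\theta)^2\d\theta\ll\frac{qT}N\,\Prob\bigl(q\mid\Delta,\ |\Delta|\leq N/T\bigr).
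\end{equation}
For $R\geq Z$,
\begin{equation}\label{eq:tail}
\int_{H(\xi)>R}\nu(\xi)^2H(\xi)^{-15/8}\d\xi\ll N^{-1}R^{-1/9}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $qT,R\leq2N^{1/2}$. Let $F_Y(x)=Y^{-1}|\sum_{1\leq y\leq Y}e(yx)|^2$ be the Fej\'er kernel, and take $Y=\lfloor N/(4qT)\rfloor$. Then $F_Y(q\theta)\gg Y$ on the range in~\eqref{eq:mass}. Integrating $\nu(\xi+\theta)^2F_Y(q\theta)$ over the circle gives~\eqref{eq:mass}.

Letting $T$ run over powers of two, the integral in~\eqref{eq:tail} is therefore
\[
\ll\frac1N\sum_{R/2<qT\leq2N^{1/2}}(qT)^{-7/8}\,\Prob(q\mid\Delta).
\]
The event $\Delta=0$ contributes $O(KN^{-2+1/16})$. If $\Delta\neq0$, it has $O(\log N)$ prime factors, so $\sum_{q\mid\Delta}q^{-3/4}\leq\exp(O((\log N)^{1/4}))=R^{o(1)}$. These terms contribute at most $N^{-1}R^{-1/8+o(1)}$.
\end{proof}

We shall also use the following case of~\cite[Lemma 4.5]{greentao}.

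\begin{lemma}[Recurrence]\label{lem:rec}
Let $j\in\{1,2\}$, $X\geq1$, $0<\sigma<1/2$ and $0<\delta\leq\sigma/4$. Suppose that $\|x^j\vartheta\|\leq\delta$ for at least $\sigma X$ integers $1\leq x\leq X$. Then $\|k\vartheta\|\ll\delta\sigma^{-O(1)}X^{-j}$ for some integer $1\leq k\ll\sigma^{-O(1)}$.
\end{lemma}

\section{Main-sieve removal: minor arcs}\label{sec:minor}

\begin{proposition}[Main-sieve removal]\label{prop:removal}
Let $h=\pm2$, and let $w$ be a main-sieve. Let $\ba=\1_\PP$ if $w$ has type A, let $\ba=\1_\PP+\bq$ if it has type B, and let $\ba$ be a box function if it has type C. Then
\[
\Phi(n)\ba(n)(r_zw)(n+h)\approx\cV(w)\fd_\ba(n)\Phi(n)r_z(n)r_z(n+h).
\]
\end{proposition}

We begin with some reductions. We replace $r_z$ by $\Omega$ on both sides, and we delete from $w$ all $d$ with $(d,q_0)>1$. As $d$ is $z$-rough, these steps introduce sparse errors and change $\cV(w)$ by $O(z^{-c})$. Since $\ba$ is supported on odd integers, even moduli play no role on the left. The left-hand side becomes
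\begin{equation}\label{eq:f}
f(n)=\Phi(n)\ba(n)\sum_{d\mid n+h}\gamma_d,\qquad\gamma_{ud}=V_z^{-1}\varpi_u\lambda_d\quad(u\text{ odd}).
\end{equation}
Here $\gamma_d\ll\log N$. Each $d$ in the support of $\gamma$ is odd and square-free, with $(d,q_0)\leq N^\eta$ and $d\leq DN^\eta$. In this section we prove that $f$ is small.

\subsection{Type I and II estimates}

\begin{lemma}[Type I estimate]\label{lem:I}
Let $I$ be an interval. Suppose that $d$ is odd and $abd\leq N^{35/36-\eps}$ whenever $\alpha_a\beta_b\gamma_d\neq0$. Then the function
\begin{equation}\label{eq:typeI}
\Phi(n)\sum_{\substack{n=ab\ell\\b\ell\in I}}\alpha_a\beta_b\sum_{d\mid n+h}\gamma_d
\end{equation}
is small.
\end{lemma}

\begin{proof}
For fixed $a,b,d$, the variable $n$ runs over a progression of difference $abd$. By partial summation and~\eqref{eq:vino}, the Fourier transform is $\ll N^{o(1)}(N/H(\xi)+N^{35/36-\eps})$. Use~\eqref{eq:tail} with $R=N^\eps$ for the first term, and $\int\nu^2\leq K/N$ for the second.
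\end{proof}

Let $AB\asymp N$. We say that $\gamma$ \emph{splits at} $B$ if each $d$ in its support is odd and square-free, has $(d,q_0)\leq N^\eta$, and can be written as $d=rs$ with
\begin{equation}\label{eq:split}
r\leq BN^{-\eps},\qquad rs^2\leq\frac A{KN^\eps}.
\end{equation}
We then fix one such factorisation for each $d$ and write $\gamma_{r,s}$ for $\gamma_d$.

By duality, a function $g$ is small if $|\sum_ng(n)G(n)|^2\ll N^{1-c}$ for all
\[
G(n)=\int_{\mathfrak m}\psi(\xi)\nu(\xi)e(n\xi)\d\xi,\qquad\int_{\mathfrak m}|\psi|^2=1.
\]
Every such $G$ satisfies
\begin{equation}\label{eq:G}
\sum_n|G(n)|^2\leq1,\qquad\int_{\mathfrak m}|\psi|\nu\leq(K/N)^{1/2}.
\end{equation}

\begin{lemma}[Type II estimate]\label{lem:II}
Let $AB\asymp N$ and $B\geq KN^\eps$, and let $\gamma$ split at $B$. Then the function
\[
\Phi(n)\sum_{\substack{n=ab\\a\sim A,\ b\sim B}}\alpha_a\beta_b\sum_{d\mid n+h}\gamma_d
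\]
is small.
\end{lemma}

\begin{proof}
\textbf{Step 1: Cauchy--Schwarz.}
Remove $\Phi$, restrict to $r\sim R$, and apply Cauchy--Schwarz in $r$ and $a$. It suffices to prove
\begin{equation}\label{eq:CS}
RA\sum_{r,s,s'}\ \sum_{b,b'\sim B}\Bigl|\sum_{\substack{a\sim A\\rs\mid ab+h,\ rs'\mid ab'+h}}G(ab)\overline{G(ab')}\Bigr|\ll N^{1-c},
\end{equation}
where $(r,s)$ and $(r,s')$ lie in the support of $\gamma$. Put $g=(s,s')$, $\rho=rg$ and $u=ss'/g^2$. The inner sum is empty unless $b\equiv b'\pmod\rho$, and it runs over at most one class modulo $\rho u$.

For $g>N^\eta$ we use $|G(ab)G(ab')|\leq|G(ab)|^2+|G(ab')|^2$, the divisor bound and~\eqref{eq:G}. These terms contribute
\[
\ll N^{o(1)}RA\Bigl(1+\frac B{RN^\eta}\Bigr)\ll N^{1-\eta+o(1)}.
\]
In the remaining terms, restrict to $\rho\sim R'$ and $u\sim S$, where $R\ll R'\ll RN^\eta$. Each pair $(\rho,u)$ arises $N^{o(1)}$ times. From now on $\rho$ is always square-free with $(\rho,q_0)\leq N^\eta$. By~\eqref{eq:split},
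\[
M:=\frac A{R'S}\gg KN^\eps,\qquad L:=\frac B{R'}\gg N^{\eps-\eta}.
\]

\textbf{Step 2: Reduction to a kernel.}
Insert the definition of $G$ and sum over $a$. Up to a factor $N^{o(1)}$, what remains of~\eqref{eq:CS} is at most
\[
RA\int_{\mathfrak m}\int_{\mathfrak m}|\psi\nu(\xi)||\psi\nu(\xi')|\sum_{\rho,u}\ \sum_{b\equiv b'\,(\rho)}M\kappa_M\bigl(\rho u(b\xi-b'\xi')\bigr)\d\xi\d\xi'.
\]
The sum is symmetric in $\xi,\xi'$, so we may replace the weight by $|\psi(\xi)|^2\nu(\xi')^2$. Write $\xi'=\xi+\theta$ and $b=b'+\rho\ell$. By positivity, extend the sum to $1\leq b'\leq B$ and $|\ell|\leq L$.

Next, $M\kappa_M\ll\sum_{2^i\leq M}F_{2^i}$. This majorant is a trigonometric polynomial with frequencies $|y|\leq M$ and coefficients $O(\log N)$. Insert it, sum over $b'$ and $\ell$, and put $v=|y|u$ when $y\neq0$. Since $RL\ll B$, we arrive at the bound
\[
N^{2+o(1)}\sup_{\xi\in\mathfrak m}\int_0^1\nu(\xi+\theta)^2\Bigl(\frac1M+P(\theta)\Bigr)\d\theta,
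\]
where
\[
P(\theta)=\frac1A\sum_{\rho\sim R'}\ \sum_{v\leq A/R'}\kappa_B(\rho v\theta)\kappa_L(\rho^2v\xi).
\]
The term $1/M$ gives $N^{1-\eps+o(1)}$. It remains to show, for fixed $\xi\in\mathfrak m$, that
\begin{equation}\label{eq:row}
\int_0^1\nu(\xi+\theta)^2P(\theta)\d\theta\ll N^{-1-c}.
\end{equation}

\textbf{Step 3: Non-resonant frequencies.}
Using $\kappa_L\leq1$ and~\eqref{eq:vino}, we get
\[
P(\theta)\ll N^{o(1)}\bigl(H(\theta)^{-1}+B^{-1}\bigr).
\]
Put $K_1=KN^{\eps/2}$. The range $H(\theta)>K_1$ is then acceptable in~\eqref{eq:row}, and elsewhere $P(\theta)\ll N^{o(1)}/H(\theta)$.

Let $\mathcal R$ be any measurable set of frequencies of height at most $K_1$. Apply~\eqref{eq:mass}, the divisor bound for $\Delta\neq0$, and $\Prob(\Delta=0)\leq K/N$. This gives
\begin{equation}\label{eq:R}
\int_{\mathcal R}\frac{\nu(\xi+\theta)^2}{H(\theta)}\d\theta\ll N^{-1+o(1)}\bigl(\pi(\mathcal R)+N^{-1/2}\bigr),
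\end{equation}
where
\[
\pi(\mathcal R)=\Prob\bigl(q(\theta)\mid\Delta\text{ and }|\Delta|\leq2N/T(\theta)\text{ for some }\theta\in\mathcal R\bigr).
\]
As $\pi\leq1$, the frequencies with $P(\theta)\leq N^{-\eta}/H(\theta)$ are acceptable. Now let $\mathcal R$ be the set of $\theta$ with $H(\theta)\leq K_1$ and $P(\theta)>N^{-\eta}/H(\theta)$. By~\eqref{eq:R}, it suffices to prove $\pi(\mathcal R)\ll N^{-c}$.

\textbf{Step 4: Resonant frequencies.}
Let $\theta\in\mathcal R$, and write $\theta=a/q+\beta$ with $q=q(\theta)$ and $T=T(\theta)$. For $n\leq A$ we have $|n\beta|\ll K_1/(qB)=o(1/q)$. So the terms of $P(\theta)$ with $q\nmid\rho v$ sum to at most $N^{o(1)}/B\leq N^{-\eps/2+o(1)}/(qT)$.

If $q\mid\rho v$, then $\kappa_B(\rho v\theta)\ll\min(1,A/(\rho vT))$. Among these terms, those with $\|\rho^2v\xi\|>N^{2\eta}/L$ sum to at most $N^{-2\eta+o(1)}/(qT)$. The remaining terms thus sum to $\gg N^{-\eta}/(qT)$.

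By the pigeonhole principle, fix a range $v\sim V$ and the value $q_1=(q,\rho)$. Write $\rho=q_1x$ and $v=(q/q_1)y$, so that $x\leq X=R'/q_1$ and $y\leq Y=Vq_1/q$. Then
\[
\|x^2y\,q_1q\xi\|\leq N^{2\eta}/L
\]
holds for at least $N^{-2\eta}\max(XY,A/(qT))$ pairs $(x,y)$. In particular $X,Y\geq1$ and $XY\geq N^{-2\eta}A/(qT)$.

For at least $N^{-2\eta}X/2$ values of $x$, there are at least $N^{-2\eta}Y/2$ such $y$. Apply Lemma~\ref{lem:rec} in $y$, fix the resulting multiplier by the pigeonhole principle, and apply the lemma again in $x$. Both applications are valid because $L\gg N^{\eps-\eta}$. As $LX=B/q_1$, we find $1\leq k\leq N^{O(\eta)}$ with
\[
\|kq_1q\xi\|\leq\frac{N^{O(\eta)}}{LX^2Y}\leq N^{O(\eta)}\frac{q_1qT}N.
\]
Since $q_1qT\leq K_1^2$, we deduce from~\eqref{eq:unique} that
\begin{equation}\label{eq:inverse}
q(\xi)\mid kq_1q,\qquad T(\xi)\leq N^{O(\eta)}T.
\end{equation}

We now use that $\xi\in\mathfrak m$. If $T(\xi)>N^\eps T_0$, then~\eqref{eq:inverse} gives $T(\theta)\geq2N^{\eps/2}T_0$ throughout $\mathcal R$. So $\pi(\mathcal R)\ll N^{-\eps^2/2}$ by~\eqref{eq:regular}.

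Otherwise $q_*=q(\xi)/(q(\xi),q_0)$ exceeds $N^\eps$. Put $q'=q/(q,q_0)$. As $q_1$ is square-free, $q_1/(q_1,q_0)$ divides $q'$. So~\eqref{eq:inverse} gives $q_*\mid k(q_1,q_0)q'^2$. Since $(q_1,q_0)\leq N^\eta$, the integer $y=(q_*,q')$ satisfies $N^{\eps/3}\leq y\leq K_1$. If $q\mid\Delta$, then $q_0q'=[q,q_0]$ divides $\Delta$, and hence so does $q_0y$. The fixed integer $q_*$ has $N^{o(1)}$ divisors, so~\eqref{eq:regular} gives $\pi(\mathcal R)\ll N^{-\eps^2/3+o(1)}$.
\end{proof}

\subsection{A short variable}

Lemma~\ref{lem:II} does not cover $B<K$. In that range we use the short variable only to lower the level of the sieve.

\begin{lemma}\label{lem:short}
In~\eqref{eq:typeI}, let $\alpha$ be supported on $a\leq N^{0.52}$ and $\beta$ on $b\sim B$, where $N^\eps\leq B\leq2N^{1/12}$. If $\gamma$ splits at $B$, then~\eqref{eq:typeI} is small.
\end{lemma}

\begin{proof}
Put $Q=KN^\eps$. From $\1_{s\mid n}=s^{-1}\sum_{s'\mid s}c_{s'}(n)$ we get
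\[
\sum_{rs\mid n}\gamma_{r,s}=\sum_{r\mid n}\sum_s\frac{\gamma'_{r,s}}sc_s(n).
\]
Here $\gamma'_{r,s}\ll N^{o(1)}$, and on its support $rs$ is odd and square-free and~\eqref{eq:split} holds. The terms with $s\leq Q$ form a divisor sum of level $BQ$ with coefficients $\ll N^{o(1)}$. As $N^{0.52}B^2Q<N^{3/4}$, Lemma~\ref{lem:I} covers them.

Let $Y_r(n)$ be the sum over $s>Q$. Since $|c_s(n)|\leq(s,n)$, we have $Y_r(n)\ll N^{o(1)}$ for $n\asymp N$. Separate the variables, put $x=a\ell\sim A$, restrict to $r\sim R$, and apply Cauchy--Schwarz in $r$ and $x$. We must bound
\[
RA\sum_{r\sim R}\sum_{x\sim A}\Bigl|\sum_{\substack{b\sim B\\r\mid xb+h}}\beta_bY_r(xb+h)G(xb)\Bigr|^2.
\]
The diagonal gives $N^{o(1)}RA\ll N^{1-\eps+o(1)}$. There are $O(B^2)$ triples $(r,b,b')$ with $b\neq b'$ and $b\equiv b'\pmod r$. For each of them we claim that, uniformly in $x_0$ and $\vartheta$,
\begin{equation}\label{eq:claim}
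\sum_{\substack{x\sim A\\x\equiv x_0\,(r)}}Y_r(xb+h)\overline{Y_r(xb'+h)}e(x\vartheta)\ll N^{o(1)}\frac A{RQ}.
\end{equation}
By~\eqref{eq:G}, the off-diagonal terms then give $N^{o(1)}RAB^2(K/N)A/(RQ)\ll N^{1-\eps+o(1)}$, as required.

To prove~\eqref{eq:claim}, write $x=x_0+rj$ and expand $c_s(xb+h)c_{s'}(xb'+h)$ in additive characters of $j$. Put $g=(s,s')$, $s=gs_1$ and $s'=gs_2$. The expansion factors over the primes $p\mid gs_1s_2$, none of which divides $2r$.

The function $c_p(xb+h)=p\1_{p\mid xb+h}-1$ has Fourier coefficients of modulus at most $1$, and it has mean zero unless $p\mid b$. For $p\mid g$, the product of the two factors has coefficients at most $3+p\1_{p\mid b-b'}$, since $p$ can divide both arguments only if $p\mid b-b'$. So the coefficient at a reduced fraction with denominator $q$ is $\ll N^{o(1)}(g,b-b')$. It vanishes unless $q\mid gs_1s_2$ and $s_1s_2\mid qbb'$.

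The corresponding coefficient of $Y_r\overline{Y_r}$ therefore vanishes unless $q\ll A/(RQ)$, and it is
\[
\ll N^{o(1)}\sum_{s_1s_2\mid qbb'}\ \sum_{\substack{Q/s_1<g\leq N\\q\mid gs_1s_2}}\frac{(g,b-b')}{g^2s_1s_2}\ll\frac{N^{o(1)}}{\max(q,Q)}.
\]
For the saving $q$ we used $(g,b-b')\leq g$. For the saving $Q$ we used $\sum_{g>y}(g,n)g^{-2}\ll\tau(n)/y$.

The reduced fractions with $q\sim Q'$ are $Q'^{-2}$-spaced. So the geometric sums over $j$ attached to them have total modulus $O(A/R+Q'^2\log N)$. Dividing by $\max(Q',Q)$ and summing over dyadic $Q'\ll A/(RQ)$ gives~\eqref{eq:claim}.
\end{proof}

\subsection{Combinatorial decompositions}

\begin{lemma}\label{lem:ranges}
The weights $\gamma$ in~\eqref{eq:f} split at $B=N^\sigma$ if $\sigma\geq\eps$ and $\sigma$ lies within $\eps$ of
\[
\text{\rm(A) }[0,\tfrac29]\cup[\tfrac14,\tfrac{17}{36}],\qquad
\text{\rm(B) }[0,\tfrac16]\cup[\tfrac13,\tfrac{35}{72}],\qquad
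\text{\rm(C) }[0,\tfrac13],
\]
according to the type of $w$.
\end{lemma}

\begin{proof}
A modulus has the form $ukd'$, with $u\leq N^\eta$ and with $d'$ being $(D/k)$-factorable. For any $R\in[1,D/k]\cup[k,D]$ it can thus be written as $rs$ with $r\leq R$ and $s\leq N^\eta D/R$. Then~\eqref{eq:split} holds provided that
\[
BKD^2N^{2\eps-1}\leq R\leq BN^{-\eps}.
\]
The left side is $BN^{-65\eps}$ in cases A and C, and $BN^{-1/36-63\eps}$ in case B. We may therefore take $R=\min(BN^{-\eps},D/k)$ in the first range of each case, and $R=\min(BN^{-\eps},D)\geq k$ in the second.
\end{proof}

\begin{lemma}[Minor arc estimate]\label{lem:minor}
The function $f$ in~\eqref{eq:f} is small.
\end{lemma}

\begin{proof}
In case C, the smallest prime variable lies in $[N^{1/15},(3N)^{1/3}]$, so Lemmas~\ref{lem:II} and~\ref{lem:ranges} apply.

In cases A and B we use Linnik's identity. Let $\tau_j'(n)$ count the factorisations $n=n_1\cdots n_j$ into $N^{1/6}$-rough integers $n_i>1$. Apart from $O(N^{1/2})$ prime powers, which are negligible by Parseval's identity,
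\[
\1_\PP(n)=\sum_{j\leq6}\frac{(-1)^{j-1}}j\tau_j'(n)\qquad(n\asymp N).
\]
A quadruple with exponents in $\mathcal U$ has all $n_i<N^{1/3}$, so it consists of primes. Adding $\bq$ therefore removes exactly these quadruples.

Split the variables into intervals of at most dyadic length that refine the $\eps$-grid. Say $n_i\asymp N^{\sigma_i}$, with $\sigma_1\leq\dots\leq\sigma_j$. We suppress errors $o(1)$ in the exponents, so that $\sigma_1\geq1/6$ and $\sum\sigma_i=1$. Put $\sigma_*=1/2$ in case A and $\sigma_*=35/72$ in case B.

Suppose first that $\sigma_j<\sigma_*$, so that $j\geq3$. We find a subsum to which Lemmas~\ref{lem:II} and~\ref{lem:ranges} apply.
\begin{itemize}
\item If $j=3$, take $\sigma_2\in[1/4,5/12]$ in case A, and $\sigma_3\in[1/3,35/72]$ in case B.
\item If $j\geq5$, take $\sigma_1+\sigma_2\in[1/3,2/5]$.
\item If $j=4$ in case A, take $\sigma_1+\sigma_2\geq1/3$ unless it exceeds $17/36$. In that event take $\sigma_4\in[1/4,7/24]$.
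\item If $j=4$ in case B, then $\sigma_1+\sigma_2\in[1/3,35/72]$, since $\mathcal U$ has been removed.
\end{itemize}

Suppose now that $\sigma_j\geq\sigma_*$. Put $a=n_1\cdots n_{j-1}$. Detect the roughness of $n_j=b\ell$ by summing $\mu(b)$ over $b\mid\prod_{p<N^{1/6}}p$. The terms with $b\leq N^{2\eps}$ are covered by Lemma~\ref{lem:I}, since
\[
N^{1-\sigma_*+2\eps+\eta}D\leq N^{35/36-30\eps}.
\]
The terms with $N^{2\eps}<b\leq N^{1/12}$ are covered by Lemma~\ref{lem:short}.

If $b>N^{1/12}$, multiply its prime factors in decreasing order until the product $b_1$ first exceeds $N^{1/12}$. Then $b_1\leq N^{1/6}$. Write $b=b_1b_2$. Two conditions link $b_1$ to the other variables: the interval for $n_j$, and the requirement that the primes of $b_2$ be smaller than those of $b_1$. Perron's formula removes both, and Lemma~\ref{lem:II} applies with $b_1\sim B$.
\end{proof}

\section{Main-sieve removal: major arcs}\label{sec:major}

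By the explicit formula, Theorem~\ref{thm:QRH} gives
\begin{equation}\label{eq:PNT}
\sum_{p\in I}\chi(p)p^{it}=\1_{\chi\text{ principal}}\int_I\frac{y^{it}}{\log y}\d y+O\bigl(X^{7/8}(\log N)^2\bigr)
\end{equation}
for intervals $I\subset[2,X]$ with $X\leq N^2$, characters of modulus at most $N$, and $|t|\leq N$.

On the support of $\Phi$, the function $\ba$ is a linear combination of $(\log N)^{O(1)}$ \emph{pieces} $\1_{\PP\cap I_1}\star\dots\star\1_{\PP\cap I_j}$. Here $I_i\subset(N_i/2,N_i]$, all primes are at least $N^{1/15}$, and $\prod N_i\asymp N$. The measure $\fd_\ba(x)\d x$ splits correspondingly into multiplicative convolutions of the measures $\1_{I_i}(y)\d y/\log y$.

\subsection{A twisted Bombieri--Vinogradov estimate}

\begin{lemma}\label{lem:BV}
Let $\ba'$ be a piece, let $\chi$ have modulus $q$, and let $q(1+|t|)\leq N^{1/17}$. Then
\[
\sum_{d\leq N^{17/36-33\eps}}\frac1{\varphi(d)}\sum_{\substack{\psi\,(d)\\\psi\chi\text{ non-principal}}}\Bigl|\sum_n\ba'(n)\psi\chi(n)n^{it}\Bigr|\ll N^{35/36-33\eps+o(1)}.
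\]
\end{lemma}

\begin{proof}
Each sum over $n$ is $\ll N^{7/8+o(1)}$ by~\eqref{eq:PNT}. So the characters $\psi$ of conductor at most $N^{1/16}$ contribute $N^{15/16+o(1)}$.

For the others write $d=d^*l$, where $d^*\sim Q$ is the conductor. Fix $l$, and absorb $\chi(n)n^{it}\1_{(n,l)=1}$ into the coefficients. By the large sieve~\cite[Theorem 7.13]{IK}, a bilinear sum with both variables $\gg N^{1/15}$ contributes
\[
\ll l^{-1}N^{o(1)}\bigl(QN^{1/2}+N^{29/30}+N/Q\bigr).
\]
This is acceptable and settles the case $j\geq2$.

If $j=1$, the condition $(n,l)=1$ is automatic. We pass to the von Mangoldt function, with prime powers costing $l^{-1}QN^{1/2+o(1)}$. We then apply Vaughan's identity with both parameters $N^{1/15}$. The type II sums are as above. In the type I sums the outer variable is at most $N^{2/15}$, and the character is non-principal because $d^*>q$. By P\'olya--Vinogradov and partial summation, they contribute $\ll QN^{2/15+o(1)}(1+|t|)(Qq)^{1/2}\ll N^{0.91}$.
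\end{proof}

\subsection{Comparison with Cram\'er's model}

\begin{proof}[Proof of Proposition~\ref{prop:removal}]
Put $T_1=N^{2\eps}T_0$. The points of $\mathfrak M$ have the form $a/q+\beta$ with $|\beta|\leq T_1N^{-1-\eps}$. Here $q$ takes at most $N^{\eps+o(1)}$ values, and $qT_1\leq2KN^{3\eps}$. In particular, $q$ is coprime to the support of $\Phi\ba$.

For a complex measure $\sigma$ on $x\asymp N$ with total variation at most $N^2$, put $C(t)=\int x^{it}\d\sigma(x)$. Then
\begin{equation}\label{eq:mellin}
\int_{|\beta|\leq T_1N^{-1-\eps}}\Bigl|\int\Phi(x)e(\beta x)\d\sigma(x)\Bigr|^2\d\beta\ll\frac1N\int_{-T_1}^{T_1}|C(t)|^2\d t+N^{-10}.
\end{equation}
Indeed, the Mellin transform of $\Phi(x)e(\beta x)$ is negligible for $|t|>T_1$. So $\d\sigma(x)$ may be replaced by $(2\pi x)^{-1}\bigl(\int_{-T_1}^{T_1}C(t)x^{-it}\d t\bigr)\d x$, and two applications of Plancherel's theorem give~\eqref{eq:mellin}.

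For $(n,q)=1$ and odd $d$, and with $\mathfrak g$ denoting the Gauss sum,
\[
\1_{d\mid n+h}\,e(an/q)=\frac1{\varphi(d)\varphi(q)}\sum_{\psi\,(d)}\sum_{\chi\,(q)}\overline\psi(-h)\mathfrak g(\overline\chi)\chi(a)\psi\chi(n).
\]
Insert this into $\widehat f(a/q+\beta)$. For the terms with $\psi\chi$ non-principal, use orthogonality in $a$ and $|\mathfrak g(\overline\chi)|^2\leq q$, followed by~\eqref{eq:mellin} and Lemma~\ref{lem:BV}. Their mean square over $\mathfrak M$ is
\[
\ll\sum_q\frac{qT_1}NN^{35/18-66\eps+o(1)}\ll N^{1-61\eps+o(1)}.
\]

The terms with $\psi\chi$ principal add up to $\1_{(n,d)=1}s_d(a/q)$, where $s_d(a/q)$ is the mean of $\1_{d\mid n+h}e(an/q)$ over the reduced classes modulo $[d,q]$. The Chinese remainder theorem gives $|s_d(a/q)|\leq1/\varphi([d,q])$, since each local sum has modulus $0$ or $1$. Hence
\[
s(a/q):=\sum_d\gamma_ds_d(a/q)\ll\sum_d|\gamma_ds_d(a/q)|\ll\frac{\tau(q)(\log N)^2}{\varphi(q)}.
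\]
Dropping the condition $(n,d)=1$ changes $\widehat f$ by $O(N^{14/15+o(1)}/q)$. This has mean square $O(N^{1-c})$ over $\mathfrak M$.

We next replace $\sum_n\Phi(n)\ba(n)e(\beta n)$ by
\[
I(\beta)=\int\Phi(x)\fd_\ba(x)e(\beta x)\d x\ll\frac N{1+N|\beta|}.
\]
For each piece, \eqref{eq:PNT} shows that the difference of the two measures has
\[
C(t)\ll N^{o(1)}\Bigl(N^{7/8}+\frac{N^{119/120}}{1+|t|}\Bigr).
\]
Also $\sum_{q,a}|s(a/q)|^2\ll N^{o(1)}$. So~\eqref{eq:mellin} gives
\begin{equation}\label{eq:fmajor}
\int_{\mathfrak M}\bigl|\widehat f(\xi)-s(a/q)I(\beta)\bigr|^2\d\xi\ll N^{1-c},
\end{equation}
where $\xi=a/q+\beta$ with $q=q(\xi)$.

Now consider the model $g(n)=\Phi(n)\fd_\ba(n)\Omega(n)\Omega(n+h)$. Open both pre-sieves and split into residue classes modulo $[u,u',q]$. For every $\xi$ this gives
\[
\widehat g(\xi)=s'(a/q)I(\beta)+O\bigl(N^{3\eta}H(\xi)\bigr),
\]
where $s'(a/q)$ is the mean of $\Omega(n)\Omega(n+h)e(an/q)$ over a period. The error is negligible, because $H\leq2N^{1/2}$ and $\int\nu^2\leq K/N$. Only the terms with $q\mid[u,u']$ contribute to $s'$, so $s'(a/q)\ll\tau(q)^2(\log N)^{O(1)}/q$.

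Thus both $sI$ and $\cV(w)s'I$ are $\ll N(\log N)^{O(1)}H(\xi)^{-15/16}$. By~\eqref{eq:tail}, both are negligible on the set $H(\xi)>Z$, which contains $\mathfrak m$. In view of Lemma~\ref{lem:minor} and~\eqref{eq:fmajor}, it remains to compare them on the set $H(\xi)\leq Z$. This set has measure $O(Z^2/N)$.

There $q<z$, so the moduli of $w$ are coprime to $q$ and to the pre-sieve moduli. Hence $s(a/q)$ is $\sum_d\lambda_d/\varphi(d)$ times the mean of $r_z(n)\Omega(n+h)e(an/q)$. The first factor is $\cV(w)+O(z^{-c})$. The second is $s'(a/q)+O(z^{-c})$ by Cauchy--Schwarz, since $r_z=\Omega$ outside a set of density $O(z^{-c})$. This range therefore contributes $O(NZ^2z^{-c})$, and $f\approx\cV(w)g$ follows.
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{sec:final}

Let $c_0>0$ be a sufficiently small absolute constant. Let $\cE_0$ be the set of $m\in[N,2N]$, $m\equiv4\pmod6$, with fewer than $c_0\mathfrak S(m)m(\log m)^{-4}$ representations. By dyadic summation, it suffices to show that $|\cE_0|<N^{17/18}$ for large $N$. Suppose not, and choose $\cE\subset\cE_0$ by Lemma~\ref{lem:regular}.

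Multiply the minorant of Proposition~\ref{prop:chen} by $\Phi(n)$, and apply Proposition~\ref{prop:removal} to its three terms. For the third we take $h=-2$ and translate by $2$, which changes $\Phi$ and $\fd_\bb$ by $O(1/N)$. Put
\[
F=\Phi\1_{\mathrm{Chen}},\qquad\mathcal T(n)=\frac{\Phi(n)r_z(n)r_z(n+2)}{400(\log N)^2}.
\]
By~\eqref{eq:positive}, we obtain $F\geq\mathcal T+E_1$ for a real function $E_1\approx0$. Since $F$ and $\mathcal T$ are non-negative,
\[
F*F\geq\mathcal T*F+E_1*F\geq\mathcal T*\mathcal T+E_1*(\mathcal T+F).
\]
By Cauchy--Schwarz and Parseval's identity,
\[
\Bigl|\frac1{|\cE|}\sum_{m\in\cE}E_1*(\mathcal T+F)(m)\Bigr|\leq\Bigl(\int_0^1|\widehat{E_1}|^2\nu^2\Bigr)^{1/2}\|\mathcal T+F\|_2\ll\frac N{(\log N)^{10}}.
\]
Finally, apply the fundamental lemma to $n(n+2)(m-n)(m-n+2)$ with $m/4\leq n\leq3m/4$. The primes $p\geq z$ contribute a factor $1+o(1)$ to $\mathfrak S(m)$. So for every $m\in\cE$,
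\[
\mathcal T*\mathcal T(m)\geq\Bigl(\frac12+o(1)\Bigr)\frac{\mathfrak S(m)m}{400^2(\log N)^4}.
\]
Since $\mathfrak S(m)\gg1$, some $m\in\cE$ has $F*F(m)\geq10^{-6}\mathfrak S(m)m(\log m)^{-4}$. But $F*F(m)$ is at most the number of representations of $m$. This contradicts the definition of $\cE_0$ and proves Theorem~\ref{MT}. \qed

\end{document}
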